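\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\newtheorem{propalph}[theoalph]{Proposition}

\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\chiinff}{\chi_{\inf}(f)}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of exponential shrinking]{A short proof of the exponential shrinking of components for interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-degenerate smooth interval map that is topologically exact on its Julia set, with Lyapunov exponents on this set bounded below by a positive constant.
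Rivera-Letelier proved that the pull-backs of small intervals centered in the Julia set shrink exponentially, even if the Julia set is disconnected.
We give a short proof whose only non-elementary ingredient is the absence of wandering intervals.
It uses neither the Koebe principle nor the earlier shrinking theorem on which the original proof rests.
We also give short constructions for the two examples that accompany this result.
\end{abstract}

\maketitle

\section{Introduction}

The exponential shrinking of components is one of several equivalent ways to say that a one-dimensional map is non-uniformly hyperbolic.
See~\cite{NS98} for unimodal maps, \cite{PRS03} for rational maps, and~\cite{Riv20,PR19} for multimodal maps.

For an interval map with disconnected Julia set, the periodic points in the boundary of a Fatou component need special treatment.
Rivera-Letelier showed in~\cite{Riv12} that the components still shrink exponentially at such a point.
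Our main goal is a simpler proof of his theorem (Theorem~\ref{t:main}), starting directly from the hypothesis on Lyapunov exponents.
We also reprove the two propositions of~\cite{Riv12} that provide examples (Propositions~\ref{p:slow} and~\ref{p:complex}).

\subsection{Shrinking of components}
Let~$I$ be a compact interval and~$f \colon I \to I$ a smooth map.
We call~$f$ \emph{non-degenerate} if it is not injective and has finitely many critical points, none of which is a zero of infinite order of~$Df$.
As in~\cite{Riv20}, the \emph{Fatou set} is the largest open subset of~$I$ on which the iterates of~$f$ form a normal family, and the \emph{Julia set}~$J(f)$ is its complement.
Thus~$J(f)$ is compact and $f(J(f)) \subset J(f)$.
The map is \emph{topologically exact on~$J(f)$} if~$J(f)$ is not a single point and each of its non-empty relatively open subsets is mapped onto~$J(f)$ by an iterate of~$f$.
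Put
$$ \chiinff := \inf \left\{ \int \ln |Df| \, d\mu : \mu \text{ invariant probability measure on } J(f) \right\}. $$
Intervals are not reduced to a point, $|T|$ is the length of~$T$, and~$B(x,r)$ is the open ball in~$I$.
A \emph{pull-back of~$T$ by~$f^n$} is a connected component of~$f^{-n}(T)$.

\begin{theoalph}[{\cite[Theorem~B]{Riv12}}]
\label{t:main}
Suppose the non-degenerate smooth map $f \colon I \to I$ is topologically exact on~$J(f)$ and satisfies $\chiinff > 0$.
Then there exist~$\delta > 0$ and~$\lambda > 1$ such that $|W| \le \lambda^{-n}$ whenever $n \ge 1$ and~$W$ is a pull-back by~$f^n$ of a ball~$B(x,\delta)$ with~$x$ in~$J(f)$.
\end{theoalph}

The proof in~\cite{Riv12} has two layers.
Away from the periodic points in the boundary of a Fatou component it quotes~\cite[Main Theorem']{Riv20}, whose proof goes through the backward Collet--Eckmann condition.
At those points it runs an induction on~$n$ that keeps track of the space around a pull-back, using the Koebe principle of~\cite{vSV04}.
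A related result for generalized multimodal maps is~\cite[Theorem~C]{PR19}, whose proof is a modification of that in~\cite{Riv20}.

We replace both layers.
The first rests on the inequality
$$ |W| \cdot |Df^n(x)| \le C e^{\varepsilon n} |f^n(W)|, $$
which holds at \emph{every} point~$x$ of~$W \cap J(f)$, however many times~$f^n$ folds~$W$.
So it is enough to find one point of~$W \cap J(f)$ with a large derivative.
When $W \cap J(f)$ covers itself under an iterate, an invariant measure supplies such a point.
This settles all but finitely many points of~$J(f)$.
For the remaining ones a crude H\"older estimate suffices, and it follows from the disjointness of the first preimages of a small ball.
The only result of one-dimensional dynamics that we use is the absence of wandering intervals, stated in Appendix~\ref{s:general}.

Several ingredients have precedents.
The inequality above is a variant of the sub-exponential distortion bounds of~\cite[Proposition~3.1]{CRT19}, and its one-step version is classical, see for example~\cite{Prz98}.
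Closing up orbits by topological exactness is a familiar device, used for instance in~\cite{PRS03}.
The H\"older estimate is a real analogue, at a non-recurrent point, of an inequality of Denker, Przytycki, and Urba\'nski~\cite{DPU96}.
From~\cite{Riv12} we keep two ideas: to split a pull-back at the moment it leaves the periodic orbit, and to show that each critical point then matters at most once.

\subsection{Two examples}
Apart from the exceptional periodic points, the exponential rate of shrinking is~$\chiinff$, see~\cite[Main Theorem']{Riv20}.
At those points it can be smaller.

\begin{propalph}[{\cite[Proposition~A]{Riv12}}]
\label{p:slow}
Some map~$f$ satisfying the hypotheses of Theorem~\ref{t:main} has a fixed point~$p$, in the boundary of a Fatou component, such that for all~$\delta > 0$
$$ \limsup_{n \to +\infty} \frac{1}{n} \ln \max \{ |W| : W \text{ pull-back of } B(p,\delta) \text{ by } f^n \} > - \chiinff. $$
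\end{propalph}

The second example compares the real and the complex dynamics of a polynomial~$P$.
Write~$\sM^{\R}$ and~$\sM^{\C}$ for the sets of $P$-invariant Borel probability measures on~$\R$ and on~$\C$.

\begin{propalph}[{\cite[Proposition~C]{Riv12}}]
\label{p:complex}
Some real quartic polynomial~$P$ with only real critical points satisfies
$$ 0 < \inf_{\mu \in \sM^{\C}} \int \ln |DP| \, d\mu < \inf_{\mu \in \sM^{\R}} \int \ln |DP| \, d\mu. $$
\end{propalph}

In~\cite{Riv12} both examples come from one quartic polynomial with a recurrent critical point, found by an inductive selection of parameters.
Our map for Proposition~\ref{p:slow} uses the same mechanism, a pull-back that undergoes two square roots.
We assign the square roots to two non-recurrent critical points, which removes the parameter selection.
For Proposition~\ref{p:complex} a hyperbolic polynomial is enough.

\subsection{Organization}
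In~\S\ref{s:reduction} we deduce Theorem~\ref{t:main} from two propositions, which are proved in~\S\ref{s:regular} and~\S\ref{s:holder}.
The standard facts needed along the way are proved in Appendix~\ref{s:general}.
The examples are in~\S\ref{s:examples}, which can be read on its own.

\section{Proof of Theorem~\ref{t:main}}
\label{s:reduction}
We state the two estimates behind Theorem~\ref{t:main} and then derive the theorem from them.

Except in~\S\ref{s:examples}, $f$ is a map as in Theorem~\ref{t:main}, and we assume that $J := J(f)$ is not empty.
Let~$\Crit$ be the set of critical points of~$f$, and put
$$ \chi := \chiinff, \qquad q := \# \Crit, \qquad M := \max \{ 1, \sup\nolimits_I |Df| \}. $$
Since $\chi > 0$, every periodic point in~$J$ is hyperbolic repelling.
The constants~$C_0$ and~$\ell$ are those of Lemma~\ref{l:nonflat}.
By Lemma~\ref{l:stability} we have $f^{-1}(J) = J$.

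Call a point~$z$ of~$J$ \emph{regular} if there are $\delta > 0$, $C > 0$, and~$\theta$ in~$(0,1)$ such that, for all $n \ge 0$, each pull-back of~$B(z,\delta)$ by~$f^n$ has length at most~$C\theta^n$.

\begin{prop}
\label{p:regular}
All but finitely many points of~$J$ are regular.
\end{prop}

\begin{prop}
\label{p:holder}
Let~$y$ in~$I$ satisfy $\inf_{i \ge 1} |f^i(y) - y| > 0$.
Then there are $L > 1$ and $\alpha > 0$ such that for all $k \ge 0$ and $r > 0$, every interval~$W$ with $f^k(W) \subset B(y,r)$ satisfies $|W| \le L^{k+1} r^{\alpha}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Propositions~\ref{p:regular} and~\ref{p:holder}]
Let~$Z$ be the finite set of points of~$J$ that are not regular.
In parts~1 and~2 we show that~$Z$ is empty.

\partn{1}
Let~$z$ be in~$J$.
By Lemma~\ref{l:nonflat}, for small~$\delta$ each pull-back of~$B(z,\delta)$ by~$f$ is a short interval containing a point of the finite set~$f^{-1}(z)$.
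So~$z$ is regular if all its preimages are.
In other words $Z \subset f(Z)$, and since~$Z$ is finite, $f$ permutes~$Z$.

Suppose~$Z$ contains a point~$p$.
Then~$p$ is periodic; let~$\cO$ be its orbit.
As~$f$ is injective on~$Z$, every point of the finite set $Y := f^{-1}(\cO) \setminus \cO$ is regular.
Every point of~$Y$ also satisfies the hypothesis of Proposition~\ref{p:holder}.

\partn{2}
For $m \ge 0$ let~$p_m$ be the point of~$\cO$ with $f^m(p_m) = p$, and let~$V_m$ be the pull-back of~$B(p,\delta)$ by~$f^m$ containing~$p_m$.
Since~$\cO$ is hyperbolic repelling, there are $C > 0$ and~$\theta$ in~$(0,1)$ such that $|V_m| \le C \delta \theta^m$ for all~$m$ and all small~$\delta$.
Increase~$C$ and~$\theta$ so that they also witness the regularity of each point of~$Y$.

Let $W \neq V_n$ be a pull-back of~$B(p,\delta)$ by~$f^n$.
Let $m < n$ be the largest integer with $f^{n-m}(W) \subset V_m$, put $k := n - m - 1$, and let~$T$ be the pull-back of~$V_m$ by~$f$ containing~$f^k(W)$.
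If~$\delta$ is small, then by Lemma~\ref{l:nonflat} the interval~$T$ contains a preimage~$y$ of~$p_m$ and
$$ |T| \le (C_0 C \delta \theta^m)^{1/\ell} < \theta^{m/\ell}. $$
By the maximality of~$m$ we have $y \neq p_{m+1}$, so~$y$ is in~$Y$.
For small~$\delta$, independent of~$W$ and~$n$, the regularity of~$y$ and Proposition~\ref{p:holder} now give
$$ |W| \le C \theta^k \quad \text{and} \quad |W| \le L^{k+1} \theta^{\alpha m/\ell}, $$
with the same~$L$ and~$\alpha$ for all points of~$Y$.
Fix~$t$ in~$(0,1)$ so small that $\theta^{1-t} L^t < 1$.
Multiplying the powers~$1-t$ and~$t$ of these two bounds, we get
$$ |W| \le C^{1-t} L^t \, (\theta^{1-t} L^t)^k \, (\theta^{t \alpha/\ell})^m. $$
Since $k + m = n - 1$, this is exponentially small in~$n$, and so is~$|V_n|$.
Thus~$p$ is regular, a contradiction.

\partn{3}
Every point of the compact set~$J$ is regular.
So there are $\delta > 0$, $C > 0$, and~$\theta$ in~$(0,1)$ such that $|W| \le C\theta^n$ for all~$x$ in~$J$, all~$n$, and every pull-back~$W$ of~$B(x,\delta)$ by~$f^n$.
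By Lemma~\ref{l:stability} we can reduce~$\delta$ so that also $|W| \le 1/C$.
Then $|W|^2 \le \theta^n$, which is the theorem with $\lambda = \theta^{-1/2}$.
\end{proof}

\section{Shrinking outside a finite set}
\label{s:regular}
Here we prove Proposition~\ref{p:regular}.
The first lemma bounds the length of an interval in terms of the derivative at any one of its points in~$J$.
The second produces a point where the derivative is large.

\begin{lemm}
\label{l:derivative}
For each $\varepsilon > 0$ there is $\eta > 0$ with the following property.
If an interval~$W$ and an integer $n \ge 0$ satisfy $|f^j(W)| \le \eta$ for $0 \le j < n$, then for every~$x$ in~$W \cap J$
$$ |W| \cdot |Df^n(x)| \le C_0^q e^{\varepsilon n} |f^n(W)|. $$
\end{lemm}
\begin{proof}
Take $N \ge 1$ with $C_0^{q/N} \le e^{\varepsilon/2}$.
No critical point in~$J$ is periodic.
So there is $r > 0$ such that, for each critical point~$c$, an orbit in~$J$ visits~$B(c,r)$ at most once in any~$N$ consecutive iterates.
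Choose~$\eta$ so that $|Df(u')| \ge e^{-\varepsilon/2} |Df(u)|$ whenever $\dist(u, \Crit) \ge r$ and $|u' - u| \le \eta$.

If $0 \le j < n$ and $\dist(f^j(x), \Crit) \ge r$, then~$f$ is monotone on~$f^j(W)$ and
$$ |f^j(W)| \cdot |Df(f^j(x))| \le e^{\varepsilon/2} |f^{j+1}(W)|. $$
There are at most $q(n/N + 1)$ other values of~$j$.
For these, Lemma~\ref{l:nonflat} gives the same inequality with~$C_0$ in place of~$e^{\varepsilon/2}$.
Multiply the~$n$ inequalities.
\end{proof}

\begin{lemm}
\label{l:covering}
Let~$A$ be a non-empty compact subset of~$J$ and let $m \ge 1$ satisfy $f^m(A) \supset A$.
Then $|Df^m(x)| \ge e^{m\chi}$ for some~$x$ in~$A$.
\end{lemm}
\begin{proof}
Each point of~$A$ has a preimage by~$f^m$ in~$A$, so the compact set $\bigcap_{i \ge 0} f^{-im}(A)$ is not empty.
It is mapped into itself by~$f^m$, and hence carries an $f^m$-invariant probability measure~$\nu$.
The measure $\mu := \frac{1}{m} \sum_{j=0}^{m-1} f^j_* \nu$ on~$J$ is $f$-invariant, so
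\[ \int \ln |Df^m| \, d\nu = m \int \ln |Df| \, d\mu \ge m\chi. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:regular}]
For $\rho > 0$ put
\begin{equation}
\label{e:ends}
E(\rho) := \{ z \in J : (z - \rho, z) \text{ or } (z, z + \rho) \text{ is disjoint from } J \}.
\end{equation}
This set is finite, since the points of either kind are $\rho$-separated.
Let $\eta < |I|$ be given by Lemma~\ref{l:derivative} for $\varepsilon = \chi/2$, and let~$\rho$ be given by Lemma~\ref{l:stability} for this~$\eta$.
We show that each~$z$ in $J \setminus E(\rho)$ is regular.

Choose~$\delta$ in~$(0,\rho)$ so that $V^- := (z - \rho, z - \delta)$ and $V^+ := (z + \delta, z + \rho)$ both meet~$J$.
By topological exactness there is $N \ge 1$ with $f^N(V^{\pm} \cap J) = J$.
Given a pull-back~$W$ of~$B(z,\delta)$ by~$f^n$, let~$\hW$ be the closure of the pull-back of~$B(z,\rho)$ by~$f^n$ that contains~$W$.
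Then $|f^j(\hW)| \le \eta$ for $0 \le j \le n$.

In particular $\hW \neq I$, so~$f^n$ maps an end point of~$\hW$ to~$z - \rho$ or~$z + \rho$.
The interval~$f^n(\hW)$ also meets~$B(z,\delta)$, so it contains~$V^-$ or~$V^+$.
Since $f^{-1}(J) = J$, the set $A := \hW \cap J$ satisfies $f^{n+N}(A) = J \supset A$.
Lemma~\ref{l:covering} yields a point~$x$ of~$A$ with $|Df^n(x)| \ge M^{-N} e^{n\chi}$.
By Lemma~\ref{l:derivative},
\[ |W| \le |\hW| \le C_0^q M^N \eta \, e^{-n\chi/2}. \qedhere \]
\end{proof}

\section{Pull-backs at a non-recurrent point}
\label{s:holder}
We now prove Proposition~\ref{p:holder}.
Part~1 singles out at most~$q$ critical times, and part~2 shows that between them lengths are contracted at most exponentially.

\begin{proof}[Proof of Proposition~\ref{p:holder}]
Rescaling~$I$ only affects~$L$, so assume $|I| = 1$.
Put
$$ d := \inf_{i \ge 1} |f^i(y) - y|, \qquad s := d M^{-k}/4, \qquad \alpha := \ell^{-(2q+1)}. $$
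If $r \ge s$, then $|W| \le 1 \le r^{\alpha}/s$, which is a bound of the required form.
The case $k = 0$ is also clear.
So assume $r < s$ and $k \ge 1$.

\partn{1}
Put $B := B(y,2s)$.
For $1 \le i \le k$ the set~$f^i(B)$ lies in $B(f^i(y), d/2)$, so it is disjoint from~$B$.
Hence the open sets
$$ B_j := f^{-(k-j)}(B), \qquad 0 \le j \le k, $$
are pairwise disjoint.
Call~$j$ \emph{critical} if~$B_j$ contains a critical point.
There are at most~$q$ critical indices.

\partn{2}
Fix~$x$ in~$W$ and put $x_j := f^j(x)$ and $D_j := \dist(x_j, I \setminus B_j)$.
Since~$x_k$ is in~$B(y,s)$, we have $s M^{-k} \le D_j \le 1$.
If $j < k$ is not critical, then $D_j \le \dist(x_j, \Crit)$.
Part~2 of Lemma~\ref{l:nonflat} thus applies to~$x_j$ and a nearest point~$u$ of $I \setminus B_j$.
As~$f(u)$ is not in~$B_{j+1}$, it gives
$$ D_{j+1} \le C_0 |Df(x_j)| D_j. $$
So if $0 \le a < a' \le k$ and none of $a, \ldots, a' - 1$ is critical, then
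$$ |Df^{a'-a}(x_a)| \ge \Lambda^{-1}, \quad \text{where } \Lambda := (C_0 M)^k / s = (4/d) (C_0 M^2)^k. $$
This holds for every~$x$ in~$W$, so $|f^a(W)| \le \Lambda |f^{a'}(W)|$.

\partn{3}
Split $\{0, \ldots, k-1\}$ into at most~$2q+1$ blocks, each of which is a single critical index or a run of non-critical ones.
For every block $\{a, \ldots, a'-1\}$ we have
$$ |f^a(W)| \le \Lambda |f^{a'}(W)|^{1/\ell}, $$
by Lemma~\ref{l:nonflat} in the first case and by part~2 in the second.
Composing these inequalities, we obtain $|W| \le \Lambda^{2q+1} |f^k(W)|^{\alpha} \le \Lambda^{2q+1} (2r)^{\alpha}$.
\end{proof}

\section{Proofs of Propositions~\ref{p:slow} and~\ref{p:complex}}
\label{s:examples}
The first example has affine and quadratic branches, and its critical values are specified by their itineraries.
The second is explicit.

\begin{proof}[Proof of Proposition~\ref{p:slow}]
We define the map in part~1, show in parts~2 and~3 that it satisfies the hypotheses of Theorem~\ref{t:main}, and find large pull-backs in part~4.
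Put $b := 100$ and $N_n := 100^n$ for $n \ge 0$.

\partn{1}
Put $c := 1/2$ and $c' := 3/4$.
For~$v$ and~$v'$ in $(0, 1/b]$, to be chosen, define~$f$ on five subintervals of~$[0,1]$:
$$ \begin{array}{ll}
f(x) = bx & \text{on } I_0 := [0, 1/b], \\
f(x) = b(1/4 - x) & \text{on } [1/4 - 1/b, 1/4], \\
f(x) = v - b^2 (x - c)^2 & \text{on } Q := [c - \sqrt{v}/b, c + \sqrt{v}/b], \\
f(x) = v' - b^2 (x - c')^2 & \text{on } Q' := [c' - \sqrt{v'}/b, c' + \sqrt{v'}/b], \\
f(x) = 1 - b(1 - x) & \text{on } I_1 := [1 - 1/b, 1].
\end{array} $$
These intervals are at distance at least~$1/5$ from each other.
Extend~$f$ to a non-degenerate smooth self-map of $I := [-1,2]$ with $|Df| \le b$, as follows.
The first gap between the five intervals is mapped into~$(1,2)$, and the other three into~$(-1,0)$.
On~$[-1,0]$ and~$[1,2]$ the map is increasing and fixes the end points, with $f(x) < x$ on~$(-1,0)$ and $f(x) > x$ on~$(1,2)$.
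Let~$K$ be the set of points whose orbit stays in~$[0,1]$.
Then $f^{-1}(K) = K$, and outside~$K$ the iterates converge locally uniformly to~$-1$ or~$2$.

Let~$v$ be the point for which~$f^j(v)$ is in~$I_1$ if~$j$ is one of $N_0, N_1, \ldots$, and in~$I_0$ otherwise.
Let~$v'$ be a point for which~$f^j(v')$ is
\begin{itemize}
\item in the left half of~$Q$, if $j = N_n$ with $n \ge 1$;
\item in~$I_1$, if $j = N_n + 1 + N_i$ with $0 \le i < n$;
\item in~$I_0$ otherwise.
\end{itemize}
To find~$v'$, pull back along long initial parts of this itinerary and use compactness.
The affine branches are onto~$[0,1]$, so we only have to check that the point~$u$ obtained at a time~$N_n + 1$ is in $f(Q) = [0,v]$.
The points~$u$ and~$v$ follow the same increasing affine branches for~$N_n$ steps, after which~$u$ is in~$I_0$ and~$v$ in~$I_1$.
So $b^{-N_n}/4 \le v - u \le b^{-N_n}$, as needed.

For $u = f^{N_n + 1}(v')$ these bounds give
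\begin{equation}
\label{e:passage}
|f^{N_n}(v') - c| \le b^{-N_n/2 - 1} \quad \text{and} \quad Df(f^{N_n}(v')) \ge b^{1 - N_n/2}.
\end{equation}
Hence $Df^{N_n}(v') \ge b^{N_n - (N_1 + \cdots + N_{n-1})/2} \ge b^{0.99 N_n}$.
The orbit of~$v'$ is outside~$I_0$ only at times in the intervals $[N_n, 1.02 N_n]$, and $Df^j(v) = b^j$ for all~$j$.
So for~$w$ in~$\{v, v'\}$ and $\tau \ge 0$,
\begin{equation}
\label{e:growth}
f^{\tau}(w) \notin I_0 \quad \Longrightarrow \quad \max_{j \le \tau} Df^j(w) \ge b^{0.9 \tau}.
\end{equation}

\partn{2}
The \emph{itinerary} of a point of~$K$ records which of the five intervals contains each of its iterates.
We claim that for~$x$ in $K \setminus \{c, c'\}$ there is $m(x) \ge 1$, depending only on the itinerary of~$x$, such that
\begin{equation}
\label{e:induced}
|Df^{m(x)}(x)| \ge b^{0.45 m(x)}.
\end{equation}
Outside $Q \cup Q'$ take $m(x) = 1$.
If~$x$ is in~$Q$ or~$Q'$, let~$w$ be the corresponding critical value and put $u := f(x) < w$.
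Suppose the itineraries of~$u$ and~$w$ agree at all times before~$j$.
The orbit of~$w$ only visits~$I_0$, $I_1$, and the left half of~$Q$, so~$f^j$ is increasing and concave on~$[u,w]$.
Thus
$$ (w - u) Df^j(w) \le f^j(w) - f^j(u) \le (w - u) Df^j(u). $$
The middle term is at most~$1$ and~$Df^j(w)$ is unbounded in~$j$, so the two itineraries differ at some first time~$\tau$.
Since $f^{\tau}(u) < f^{\tau}(w)$, the point~$f^{\tau}(w)$ is not in~$I_0$.
By~\eqref{e:growth} the left inequality gives $w - u \le b^{-0.9\tau}$, and the right one gives $(w - u) Df^{\tau}(u) \ge 1/5$.
Since $|Df(x)| = 2b\sqrt{w - u}$,
$$ |Df^{\tau + 1}(x)| \ge 40 (w - u)^{-1/2} \ge b^{0.45(\tau + 1)}. $$
This proves the claim.
It also shows that no other point of~$K$ has the itinerary of~$c$ or of~$c'$.

\partn{3}
Suppose~$K$ contains an interval.
All its points have the same itinerary, so by~\eqref{e:induced} one of its iterates is an interval in~$K$ that is at least~$b^{0.45}$ times longer.
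Repeating this is absurd, so~$K$ has empty interior.

Let~$U$ be an open interval meeting~$K$.
Some iterate of~$U$ meets both~$[0,1]$ and its complement, so it contains one of the repelling fixed points~$0$ and~$1$.
No critical orbit reaches these points, so this iterate is a neighborhood of~$0$ or of~$1$, and a further iterate contains~$[0,1]$.
It follows that $J(f) = K$, that~$f$ is topologically exact on~$K$, and that $p := 0$ is in the boundary of the Fatou component~$[-1,0)$.

The points~$c$ and~$c'$ are not periodic, so their iterated preimages form a null set for each invariant probability measure.
At every other point of~$K$, repeated use of~\eqref{e:induced} shows that the upper Lyapunov exponent is at least $0.45 \ln b$.
By Birkhoff's theorem, $\chiinff \ge 0.45 \ln b$.

\partn{4}
Given $\delta > 0$, fix an integer $s \ge 1$ with $5 b^{-s} < \delta$.
Let~$n$ be large, and put $N := N_n$ and $W := [c', c' + b^{-3N/4 - 2}]$.
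The interval~$f(W)$ contains~$v'$ and has length~$b^{-3N/2 - 2}$.
By~\eqref{e:passage} and $|Df| \le b$, the points of~$f^{N+1}(W)$ are within~$2 b^{-N/2 - 1}$ of~$c$.
So those of~$f^{N+2}(W)$ are within~$4 b^{-N}$ of~$v$.
Since $f^{N-s}(v)$ is in $[0, b^{-s}]$, we get $f^{2N + 2 - s}(W) \subset B(p, \delta)$.
Letting $n \to +\infty$, the upper limit in the proposition is at least
\[ -\tfrac{3}{8} \ln b > -0.45 \ln b \ge - \chiinff. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:complex}]
Put $R(z) := (z^2 - 4)(z^2 + 1)$ and $P := AR$, with $A > 1$ large.
The zeros of $DR(z) = 4z^3 - 6z$ are real, $|DR(\pm 2)| = 20$, and $|DR(\pm i)| = 10$.
Since $|P(z)| \ge 2|z|$ for $|z| \ge 3$, each measure in~$\sM^{\C}$ is carried by the set where $|P| < 3$.
For large~$A$ this set is close to the four zeros of~$R$.
So $|DP| > 9A$ on it, and $|DP| > 19A$ at its real points.
Moreover, $R(z) - z/A$ has a zero near~$i$, which is a fixed point of~$P$ where $|DP| < 11A$.
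Thus the first infimum is between $\ln (9A)$ and $\ln (11A)$, and the second is at least~$\ln (19A)$.
\end{proof}

\appendix
\section{Standard facts about interval maps}
\label{s:general}
For completeness we prove the two known lemmas used in~\S\S\ref{s:reduction}--\ref{s:holder}.
The first records the effect of the finite order of the critical points.

\begin{lemm}
\label{l:nonflat}
There are $C_0 \ge 1$ and $\ell \ge 1$ such that the following hold.
\begin{enumerate}
\item[1.] Each interval~$T$ in~$I$ satisfies $|T| \sup_T |Df| \le C_0 |f(T)|$ and $|T|^{\ell} \le C_0 |f(T)|$.
\item[2.] If $|u - x| \le \dist(x, \Crit)$, then $|f(u) - f(x)| \le C_0 |Df(x)| \cdot |u - x|$.
\item[3.] For each~$z$ in~$I$ and each sufficiently short interval~$T$ containing~$z$, every pull-back of~$T$ by~$f$ contains a preimage of~$z$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let~$\ell_c - 1$ be the order of vanishing of~$Df$ at a critical point~$c$, and put $\ell := 1 + \sum_c (\ell_c - 1)$.
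Up to a bounded factor, $|Df(x)|$ equals $w(x) := \prod_c |x - c|^{\ell_c - 1}$ on~$I$.

For part~1, let~$T'$ be the middle third of a longest component of $T \setminus \Crit$.
For~$u$ in~$T'$, $x$ in~$T$, and~$c$ in~$\Crit$ we have $|u - c| \ge |T'| \ge |T|/(3q+3)$, and hence $|x - c| \le (3q+4)|u - c|$.
So $(3q+4)^{\ell - 1} w(u) \ge \max \{ w(x), |T|^{\ell - 1} \}$.
Now integrate over~$T'$, where~$f$ is monotone.

For part~2, note that $w \le 2^{\ell - 1} w(x)$ between~$x$ and~$u$.
Part~3 holds because~$f^{-1}(T)$ lies in a small neighborhood of the finite set~$f^{-1}(z)$, and~$f$ is monotone on either side of each point of this set.
\end{proof}

The second lemma relies on the absence of wandering intervals, due to Martens, de Melo, and van Strien~\cite{MMS92}, see also~\cite[Chapter~IV, Theorem~A]{dMvS93}:
\emph{if the iterates of an interval under a non-degenerate smooth interval map are pairwise disjoint, then each of its points is asymptotic to a periodic orbit.}
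Part~1 corresponds to~\cite[Lemma~A.2]{Riv12}, and we prove it by the argument of the contraction principle in~\cite[Chapter~IV]{dMvS93}.
Part~2 is a standing assumption in~\cite[\S7]{Riv12}.

\begin{lemm}
\label{l:stability}
Under the hypotheses of Theorem~\ref{t:main}, the following hold.
\begin{enumerate}
\item[1.] For each $\eta > 0$ there is $\rho > 0$ such that, for all~$x$ in~$J$ and $n \ge 0$, every pull-back of~$B(x,\rho)$ by~$f^n$ has length at most~$\eta$.
\item[2.] $f^{-1}(J) = J$.
\end{enumerate}
\end{lemm}
\begin{proof}
No iterate of an interval is a point.
If~$p$ in~$J$ has period~$m$, then it is hyperbolic repelling.
So the iterates under~$f^{2m}$ of any interval containing~$p$ eventually contain one of two fixed one-sided neighborhoods of~$p$.
Hence there is $\kappa_p > 0$ such that
\begin{equation}
\label{e:repelling}
\liminf_{n \to +\infty} |f^n(T)| \ge \kappa_p \quad \text{for every interval~$T$ containing~$p$.}
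\end{equation}

\partn{1}
If part~1 fails, then by compactness there are an interval~$T$ and integers $n_i \to +\infty$ such that~$f^{n_i}(T)$ converges to a point~$x$ of~$J$.
No iterate of~$T$ contains a periodic point: its orbit would contain~$x$ and so lie in~$J$, contradicting~\eqref{e:repelling}.

We claim that each point of~$T$ is asymptotic to a periodic orbit.
If the iterates of~$T$ are pairwise disjoint, this is the theorem quoted above.
Otherwise~$f^a(T)$ meets~$f^{a+m}(T)$ for some $a \ge 0$ and $m \ge 1$.
Then $\bigcup_{j \ge 0} f^{a + jm}(T)$ is an interval that~$f^m$ maps into itself without fixed points.
The orbits of~$f^m$ in it are therefore monotone, and the claim follows.

The periodic orbit in the claim must contain~$x$, so it is hyperbolic repelling.
Thus each point of~$T$ is eventually mapped to~$x$.
This is impossible, since~$x$ has only countably many iterated preimages.

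\partn{2}
Suppose~$z$ is in the Fatou set and~$f(z)$ is in~$J$.
By equicontinuity, for each $\kappa > 0$ there is an interval~$T$ containing~$z$ with $|f^n(T)| < \kappa$ for all~$n$.
Take $\kappa = \diam J$.
By topological exactness the interior of~$f^n(T)$ never meets~$J$.
By part~1 the lengths~$|f^n(T)|$ are bounded below by some $\rho > 0$.
So for $n \ge 1$ the point~$f^n(z)$ is in the finite set~$E(\rho)$ defined in~\eqref{e:ends}, and~$z$ is eventually mapped to a periodic point~$p$ in~$J$.
Taking now $\kappa < \kappa_p$, we contradict~\eqref{e:repelling}.
\end{proof}

Beyond the continuity of~$Df$, smoothness entered the proof of Theorem~\ref{t:main} only through the comparison of~$|Df|$ with~$w$ and the absence of wandering intervals.
So the proof also covers the maps of class~$C^3$ with non-flat critical points considered in~\cite[\S7]{Riv12}.

\end{document}
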